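\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\id}{1\!\!1}
\newcommand{\WeH}{W_{\rm eH}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\lmin}{\lambda_{\min}}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The exponentiated Hencky-logarithmic strain energy:\\
planar rank-one convexity from a difference of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Neff, Ghiba and Lankeit that the planar energy
\[
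\WeH(F)=
\begin{cases}
\displaystyle\frac{\mu}{k}\,e^{k\,\|\dev_2\log U\|^2}
+\frac{\kappa}{2\widehat k}\,e^{\widehat k\,[\tr(\log U)]^2}&\text{if }\det F>0,\\[2mm]
+\infty&\text{if }\det F\le 0,
\end{cases}
\qquad U=\sqrt{F^TF},
\]
is rank-one convex for $\mu,\kappa>0$, $k\ge\frac14$ and $\widehat k\ge\frac18$. Besides the convexity of one function of one real variable, the proof rests on two facts: no entry of a matrix exceeds its largest singular value, and $(1+x)^2\ge(1+x)^2-y^2$. It uses no ellipticity criterion, no polyconvexity and no convex function of several variables. Strict rank-one convexity and the known polyconvexity of $\WeH$ follow from the same estimate.

\medskip\noindent
\textbf{Key words:} Hencky strain, rank-one convexity, plane elastostatics, volumetric-isochoric split, linear distortion, Weierstrass condition.
\end{abstract}

\section{Introduction}

\subsection{The exponentiated Hencky energy}

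Hencky's quadratic energy measures changes of shape by $\|\dev_n\log U\|^2$ and changes of volume by $[\tr(\log U)]^2$. It fails to be rank-one convex at large strains. Neff, Ghiba and Lankeit \cite{NGL} proposed to exponentiate the two contributions separately. In the plane this gives
\begin{equation}\label{energy}
\WeH(F)=\frac{\mu}{k}\,e^{k\,\|\dev_2\log U\|^2}
+\frac{\kappa}{2\widehat k}\,e^{\widehat k\,[\tr(\log U)]^2}
\qquad\text{for }\det F>0,
\end{equation}
and $\WeH(F)=+\infty$ otherwise. The constants $\mu,\kappa>0$ are the shear and bulk moduli, and $k,\widehat k>0$ govern the stiffening. The main theorem of \cite{NGL} states that $\WeH$ is rank-one convex if $k\ge\frac14$ and $\widehat k\ge\frac18$.

\subsection{Scope of investigation}

We reprove this theorem in its full parameter range. The idea is to exhibit a supporting line at every point of a rank-one segment. At a diagonal matrix, let a rank-one increment change the larger and the smaller diagonal entry by the relative amounts $x$ and $y$. Then the determinant is multiplied by exactly $1+x+y$, and the ratio of the principal stretches is multiplied by at least $1+x-y$. Both factors are affine in the increment, so the tangent lines of two scalar functions finish the argument.

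Section \ref{sec:roc} contains the whole proof and relies on none of the papers cited. Section \ref{sec:cons} collects consequences which the proof does not need.

\subsection{Previous work on the planar problem}

The proof in \cite{NGL} verifies the criterion of Knowles and Sternberg \cite{KS}, which leads to several pages of estimates for expressions with logarithms and square roots. Polyconvexity in the sense of Ball \cite{Ball}, which implies rank-one convexity, was then obtained for $k\ge\frac13$ in \cite{PartII}.

The closest work, and the simplest earlier proof known to us, is that of Ghiba, Neff and \v{S}ilhav\'y \cite{GNS}, who reach polyconvexity for $k\ge\frac14$. They write the isochoric energy as an increasing convex function of $\lmax^2/\det F$. They then combine the joint convexity of $(u,v)\mapsto u^2/v$, checked on its Hessian, with the convexity of $F\mapsto\lmax(F)$ and two monotone composition steps. This gives a convex function of the five variables $(F,\det F)$, and rank-one convexity follows from the general implication. Their argument also underlies the characterization of rank-one convex isochoric planar energies in \cite{MGN}. Necessary and sufficient conditions for a sum of an isochoric and a volumetric term were derived in \cite{VGMN}, again from the Knowles--Sternberg criterion.

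We take the variable $\lmax^2/\det F$ from \cite{GNS}, and the scalar Lemma \ref{lem:scalar} is already in \cite{NGL}. Our contribution is to replace all the multivariable steps just listed by the single line \eqref{key}. That line is related to the earlier approach, since $(1+x)^2/(1+x+y)\ge 1+x-y$ is the tangent-plane inequality for $u^2/v$ at $(1,1)$. Tangent-plane estimates for such quotients are familiar from the theory of mappings of finite distortion, where polyconvexity was exploited well before \cite{NGL}; see Gehring and Iwaniec \cite{GI}.

\subsection{Notation}\label{sec:not}

We write $\|X\|$ for the Frobenius norm, $\dev_2X=X-\frac12\tr(X)\,\id$, and $\GL^+(2)$ for the real $2\times2$ matrices with positive determinant. For $F\in\GL^+(2)$ with singular values $\lmax\ge\lmin>0$ we put
\[
K(F)=\frac{\lmax}{\lmin}\ge1,\qquad J(F)=\det F=\lmax\,\lmin,
\qquad\text{so that}\qquad K(F)\,J(F)=\lmax^2 .
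\]
A function $W:\R^{2\times2}\to\R\cup\{+\infty\}$ is \emph{rank-one convex} if
\begin{equation}\label{roc}
W(\theta A+(1-\theta)B)\le\theta\,W(A)+(1-\theta)\,W(B)
\end{equation}
whenever $0<\theta<1$ and $\det(A-B)=0$.

\section{Rank-one convexity}\label{sec:roc}

\subsection{Convexity of the scalar response}

The tensor $\log U$ has trace $\log J(F)$, and $\dev_2\log U$ has the eigenvalues $\pm\frac12\log K(F)$. Hence, on $\GL^+(2)$,
\begin{equation}\label{rep}
\WeH=h(K)+g(J),\qquad h=\mu\,f_{k/2},\quad g=\kappa\,f_{\widehat k},
\qquad\text{where}\quad f_a(t)=\frac1{2a}\,e^{a\log^2t}.
\end{equation}

\begin{lemma}\label{lem:scalar}
If $a\ge\frac18$, then $f_a$ is strictly convex on $(0,\infty)$, and $f_a'\ge0$ on $[1,\infty)$.
\end{lemma}

\begin{proof}
With $s=\log t$ we have
\begin{equation}\label{second}
f_a'(t)=\frac{s}{t}\,e^{as^2},\qquad
f_a''(t)=\frac{e^{as^2}}{t^2}\,\big(1-s+2as^2\big)\ge\frac{e^{as^2}}{t^2}\,\Big(1-\frac s2\Big)^2 .
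\end{equation}
Thus $f_a'(t)\ge0$ for $t\ge1$, and $f_a''(t)>0$ for $t\ne e^2$.
\end{proof}

\subsection{Volume and distortion under a rank-one increment}

\begin{lemma}\label{lem:key}
Let $F=\diag(\lambda_1,\lambda_2)$ with $\lambda_1\ge\lambda_2>0$, and let $G=F+H\in\GL^+(2)$ with $\det H=0$. Put $x=H_{11}/\lambda_1$ and $y=H_{22}/\lambda_2$. Then
\[
J(G)=J(F)\,(1+x+y),\qquad K(G)\ge K(F)\,(1+x-y).
\]
\end{lemma}

\begin{proof}
The first claim is the expansion $\det G=\lambda_1\lambda_2+\lambda_2H_{11}+\lambda_1H_{22}+\det H$. For the second, the largest eigenvalue of $G^TG$ is at least $(G^TG)_{11}\ge G_{11}^2$. Therefore
\begin{equation}\label{key}
K(G)\,J(G)\;\ge\;G_{11}^2\;=\;\lambda_1^2\,(1+x)^2\;\ge\;\lambda_1^2\,(1+x-y)(1+x+y)\;=\;K(F)\,(1+x-y)\,J(G).
\end{equation}
Divide by $J(G)>0$.
\end{proof}

\subsection{The main rank-one convexity statement}

\begin{theorem}[planar rank-one convexity \cite{NGL}]\label{main}
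Let $\mu,\kappa>0$, $k\ge\frac14$ and $\widehat k\ge\frac18$. Then $\WeH:\R^{2\times2}\to\R\cup\{+\infty\}$ is rank-one convex.
\end{theorem}

\begin{proof}
Let $F=\theta A+(1-\theta)B$ with $0<\theta<1$ and $\det(A-B)=0$. We may suppose $A,B\in\GL^+(2)$, since otherwise the right-hand side of \eqref{roc} is infinite. The determinant is affine on the segment from $B$ to $A$, its quadratic coefficient being $\det(A-B)$. So $F\in\GL^+(2)$. Multiplying $A,B,F$ on the left and on the right by fixed rotations changes neither their energies nor $\det(A-B)$. We may therefore assume $F=\diag(\lambda_1,\lambda_2)$ with $\lambda_1\ge\lambda_2>0$.

Write $K_0=K(F)$ and $J_0=J(F)$. By Lemma \ref{lem:scalar}, the functions $h$ and $g$ in \eqref{rep} lie above their tangents, and $h'(K_0)\ge0$. For $G=F+H$ as in Lemma \ref{lem:key} it follows that
\begin{align}
\WeH(G)-\WeH(F)&\ge h'(K_0)\,[K(G)-K_0]+g'(J_0)\,[J(G)-J_0]\label{tangent}\\
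&\ge K_0\,h'(K_0)\,(x-y)+J_0\,g'(J_0)\,(x+y)=:L(H),\label{support}
\end{align}
where $L$ is linear in $H$. Apply this to $G=A$ and $G=B$, for which $H$ is a multiple of $A-B$, and average:
\[
\theta\,\WeH(A)+(1-\theta)\,\WeH(B)-\WeH(F)\ \ge\ L\big(\theta A+(1-\theta)B-F\big)=0.\qedhere
\]
\end{proof}

\section{Consequences of the supporting inequality}\label{sec:cons}

The inequality \eqref{support} is the Weierstrass condition. Indeed $L(H)=\tau_1x+\tau_2y$, where $\tau_{1,2}=J_0\,g'(J_0)\pm K_0\,h'(K_0)$ are the principal Kirchhoff stresses. The only sign condition used, $h'(K_0)\ge0$, is the Baker--Ericksen inequality $\tau_1\ge\tau_2$.

\subsection{Strict rank-one convexity}

\begin{cor}\label{strict}
Under the hypotheses of Theorem \ref{main}, including the cases $k=\frac14$ and $\widehat k=\frac18$, the inequality \eqref{roc} for $\WeH$ is strict whenever $A,B\in\GL^+(2)$ are distinct.
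\end{cor}

\begin{proof}
Equality in \eqref{roc} forces equality in \eqref{tangent} for $G=A$ and for $G=B$. As $h$ and $g$ are strictly convex, $A$, $B$ and $F$ then have the same values of $K$ and $J$. They thus have the same singular values and the same norm. But $\|F\|^2=\theta\|A\|^2+(1-\theta)\|B\|^2-\theta(1-\theta)\|A-B\|^2$, so $A=B$.
\end{proof}

\subsection{Polyconvexity}

The following statement was conjectured in \cite{NGL} and first proved in \cite{GNS}.

\begin{cor}\label{poly}
Under the hypotheses of Theorem \ref{main}, there is a convex function $P:\R^{2\times2}\times\R\to\R\cup\{+\infty\}$ such that $\WeH(G)=P(G,\det G)$ for all $G\in\R^{2\times2}$.
\end{cor}

\begin{proof}
In Lemma \ref{lem:key}, drop the assumption $\det H=0$ and add $\det H/(\lambda_1\lambda_2)$ to $y$. The lemma and the estimates \eqref{tangent}, \eqref{support} hold with the same proofs. Now $x=G_{11}/\lambda_1-1$ and $x+y=\det G/J_0-1$ are affine in $(G,\det G)$. After undoing the rotations, we obtain for every $F\in\GL^+(2)$ an affine function $\ell_F$ with $\WeH(G)\ge\ell_F(G,\det G)$ on $\GL^+(2)$ and equality at $G=F$. Take $P(G,\delta)=\sup_F\ell_F(G,\delta)$ for $\delta>0$ and $P(G,\delta)=+\infty$ for $\delta\le0$.
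\end{proof}

\subsection{The bounds on $k$ and $\widehat k$}

\begin{remark}\label{sharp}
Neither bound can be lowered if the theorem is to hold for all $\mu,\kappa>0$. On the rank-one line $\diag(t,1)$ we have $K=J=t$ for $t\ge1$, and the formula for $f_a''$ in \eqref{second} gives
\[
\frac{{\rm d}^2}{{\rm d}t^2}\,\WeH(\diag(t,1))\Big|_{t=e^2}
=e^{-4}\Big[\mu\,(4k-1)\,e^{2k}+\kappa\,(8\widehat k-1)\,e^{4\widehat k}\Big].
\]
This is negative if $k<\frac14$ and $\kappa/\mu$ is small, or if $\widehat k<\frac18$ and $\mu/\kappa$ is small. For fixed moduli, see the criteria in \cite{VGMN}.
\end{remark}

\section{Summary and outlook for three dimensions}

The planar rank-one convexity of $\WeH$ follows from two squares. The square $(1-\frac s2)^2$ in \eqref{second} produces both parameter bounds, and the square $y^2$ discarded in \eqref{key} accounts for all rank-one directions.

The argument is planar because it uses $\lmax/\lmin=\lmax^2/\det F$ and the fact that $\|\dev_2\log U\|$ depends on this ratio alone. No three-dimensional version of the theorem can be expected: by \cite{NGL}, the function $F\mapsto e^{k\|\dev_3\log U\|^2}$ is not rank-one convex for any $k>0$.

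\end{document}
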